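\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem*{main}{Theorem I}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{From a union bound to sparse graph alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganassali and Massouli\'e showed that their Neighborhood Tree Matching Algorithm (NTMA) partially aligns two correlated \ER{} graphs whose average degree is a constant slightly above $1$. We give a short, self-contained proof of this theorem. One union bound shows that a slightly supercritical random graph contains no two disjoint copies of a fast-growing tree. A deterministic argument shows that any mismatch away from short cycles would produce such copies. The proof needs no model of correlated trees and no recursion on matching weights, and it gives an explicit range of parameters.
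\end{abstract}

\noindent\textbf{Keywords:} graph alignment, tree matching, \ER{} random graphs, first moment method

\section*{Introduction}

The goal of graph alignment is to recover a hidden correspondence between the vertices of two similar graphs. The standard random setting is the correlated \ER{} model $ERC(n,\lambda/n,s)$. Two graphs $G_1,G_2'$ are drawn on $[n]=\{1,\dots,n\}$, independently over pairs of vertices. A pair is an edge of both graphs with probability $\lambda s/n$, of $G_1$ only with probability $\lambda(1-s)/n$, and of $G_2'$ only with probability $\lambda(1-s)/n$. One observes $G_1$ and the graph $G_2$ obtained by relabeling $G_2'$ with a uniform permutation $\sigma$.

When $\lambda$ is constant, a positive fraction of the vertices are isolated, so only part of $\sigma$ can be recovered. \citet{GM} proved that partial recovery is possible in polynomial time, by comparing neighborhoods through their largest common subtree.

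\subsection*{Objectives and main result}

We give a simpler proof of their main theorem, for the same algorithm and with an explicit $\lambda_0$.

\begin{main}
Let $\lambda_0=1.01$. For every $\lambda\in(1,\lambda_0]$ there exist $s^*(\lambda)<1$ and a threshold parameter $\gamma=\gamma(\lambda)$ such that the following holds for all $s\in(s^*(\lambda),1]$. On input $(G_1,G_2)\sim ERC(n,\lambda/n,s)$, NTMA with parameters $\gamma$ and $d=\lfloor\log n\rfloor$ returns a matching $\cS$ such that, with high probability,
\begin{equation}\label{eq:main}
|\cS\cap\{(i,\sigma(i)):i\in[n]\}|=\Omega(n),\qquad
|\cS\setminus\{(i,\sigma(i)):i\in[n]\}|=o(n).
\end{equation}
\end{main}

The difficulty is to rule out mismatches, and the idea is as follows. Write $\lambda=1+\eps$, and suppose that a tree growing at a rate close to $\lambda$ has two disjoint copies. Cut it at a suitable level, containing $L$ vertices say. The part above the cut has $O(L/\eps)$ vertices and only $O(1/\eps)^L$ possible shapes. Each shape has at most $n^2O(1)^L$ pairs of copies in expectation. But the $2L$ vertices on the cut must all have long lines of descent, which has probability $O(\eps)^{2L}$. The product $n^2O(\eps)^L$ tends to $0$ when $\eps$ is small and $L\gg\log n$.

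\subsection*{Paper organization}

Section~\ref{sec:trees} contains the two new ingredients: the union bound (Theorem~\ref{thm:twins}) and the reduction of overlapping copies to disjoint ones (Lemma~\ref{lem:separate}). Section~\ref{sec:align} recalls NTMA and deduces Theorem~I. Two routine lemmas are proved in Appendix~\ref{app}.

\subsection*{Related work}

The closest work is \citet{GM}; see also the thesis of \citet{thesis}. We know of no other proof of Theorem~I. The algorithm and its use of two dangling trees come from that paper. So do the second moment argument in the intersection graph and the insight that surviving lines rarely branch when $\lambda$ is close to $1$. There, mismatches are excluded by propagating an exponential tail bound through the recursion for matching weights. This is done first for independent Galton--Watson trees and then for shifted correlated trees. The bounds are then carried over to graphs by coupling lemmas and a case analysis. Theorem~\ref{thm:twins} and Lemma~\ref{lem:separate} replace all of these steps.

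\citet{GLM} introduced a different algorithm, MPAlign, based on the likelihood ratio of a pair of trees; see also \citet{GMS} and \citet{MM}. It is known to succeed in a larger region than ours, including all $\lambda s>1$ with $\lambda\le1.178$. The proof combines a martingale analysis of the likelihood ratio, a lower bound on a Kullback--Leibler divergence and a tree-to-graph coupling, and it gives no guarantee for NTMA. \citet{MWXY} align graphs by counting special trees, which in the sparse regime requires a large average degree.

First moment bounds on common subtrees are familiar from other models, see for instance \citet{Pittel}. The choice of vertex in Lemma~\ref{lem:separate} is a variant of the classical heavy path argument, which \citet{Angel} use for common subtrees of critical trees.

\subsection*{Notations}

We write $ER(n,p)$ for the \ER{} graph, and $\cB_G(i,d)$ for the subgraph of $G$ induced by the vertices within distance $d$ of $i$. In a rooted tree $t$, a leaf is a vertex without children, and $t_x$ is the subtree formed by $x$ and its descendants. Let $\cA_h$ be the set of finite rooted trees with all leaves at depth $h$. A \emph{copy} of $t$ in $G$ is an injective map $V(t)\to V(G)$ sending edges to edges. It is rooted at the image of the root. Only $d$ varies with $n$ among the parameters $\lambda,s,\gamma,c,d$, and inequalities are asserted for $n$ large.

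Besides the inequalities of Markov, Chebyshev and Paley--Zygmund, we use two classical facts about $ER(n,\mu/n)$.
\begin{itemize}
\item \textbf{BK inequality} \citep{BK}. Increasing events $E_1,\dots,E_r$ \emph{occur disjointly} if there are pairwise disjoint sets of present edges, the $j$-th of which suffices for $E_j$ to hold. This has probability at most $\prod_j\dP(E_j)$.
\item \textbf{Local limit} \citep[Chapter~2]{vdH}. For fixed $k$, the ball of radius $k$ around a given vertex converges in law to the first $k$ generations of a Galton--Watson tree with $\mathrm{Poi}(\mu)$ offspring.
\end{itemize}

\section{Tree matching}\label{sec:trees}

Throughout, $\gamma>1$ and $d=\lfloor c\log n\rfloor$ with $c>0$.

\subsection{Matching weights and forks}

\begin{definition}
The \textbf{matching weight} $\cW_h(\cT,\cT')$ of two rooted trees is the largest number of leaves of a tree in $\cA_h$ that has a copy in each of them, rooted at their roots. It is $0$ if there is no such tree.
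\end{definition}

\begin{definition}
A \textbf{fork} is a tree in $\cA_d$ whose root has exactly two children, each with more than $\gamma^{d-1}$ leaves among its descendants.
\end{definition}

\subsection{Disjoint copies of a tree in a random graph}

For $\mu,\gamma>1$, set
\[
\Phi(\mu,\gamma):=4e\,(\mu-1)^2\,\frac{\gamma}{\gamma-1}\,\mu^{2\gamma/(\gamma-1)}.
\]

\begin{theorem}\label{thm:twins}
Assume $\Phi(\mu,\gamma)<1$ and let $H\sim ER(n,\mu/n)$. With high probability, no tree in $\bigcup_{h\le d}\cA_h$ with at least $\gamma^{d-1}/d$ leaves has two vertex-disjoint copies in $H$.
\end{theorem}

\begin{proof}
By continuity, fix $\beta\in(1,\gamma)$ with $\Phi(\mu,\beta)<1$. Put $K=\beta/(\beta-1)$ and $q=2(\mu-1)$, so that $\Phi(\mu,\beta)=eK\mu^{2K}q^2$. The survival probability $\theta$ of a $\mathrm{Poi}(\mu)$ Galton--Watson tree satisfies $\mu\theta=-\log(1-\theta)>\theta+\theta^2/2$, whence $\theta<q$. By the local limit, there is therefore a constant $k$ such that
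\begin{equation}\label{eq:path}
\dP(\text{a given vertex of $H$ starts a path with $k$ edges})\le q.
\end{equation}
Moreover, some vertex has degree at least $D=\lceil\log n\rceil$ with probability at most $n(e\mu/D)^D=o(1)$.

\medskip\noindent\emph{Cutting the tree.}
Suppose that all degrees in $H$ are at most $\log n$, and that some $t\in\cA_h$, with $h\le d$ and at least $\gamma^{d-1}/d$ leaves, has two disjoint copies. Let $N_r$ be the number of vertices of $t$ at depth $r$. The degree bound forces $h>k$ and $N_{h-k}\ge N_h/(\log n)^k$. Choose $r\in\{0,\dots,h-k\}$ maximizing $N_r\beta^{-r}$, and put $L=N_r$. Then
\[
L\ge N_{h-k}\,\beta^{-d}\ge\frac{(\gamma/\beta)^d}{\gamma d(\log n)^k}\ge(\log n)^2,
\qquad
\sum_{j\le r}N_j\le L\sum_{j\le r}\beta^{j-r}\le KL.
\]
Thus the truncation $t_0\in\cA_r$ of $t$ at depth $r$ has $L$ leaves and at most $KL$ edges. Since $t\in\cA_h$ and $r+k\le h$, each leaf of $t_0$ starts a descending path with $k$ edges in $t$. So $H$ contains two vertex-disjoint copies of $t_0$, together with a $k$-edge path from each of their $2L$ leaves, and no edge is used twice. We show that such a configuration is unlikely.

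\medskip\noindent\emph{Counting shapes.}
Suppose $t_0$ has $m$ edges, and list its vertices in breadth-first order. The $L$ leaves come last, because they all have the same depth. Hence $t_0$ is determined by the numbers of children of the first $m+1-L$ vertices. These are positive integers with sum $m$, which leaves $\binom{m-1}{L-1}$ choices. For a given $L$, the number of possible $t_0$ is therefore at most
\[
\sum_{m=L}^{\lfloor KL\rfloor}\binom{m-1}{L-1}=\binom{\lfloor KL\rfloor}{L}\le(eK)^L.
\]

\noindent\emph{Union bound.}
Given $t_0$, there are at most $n^{2m+2}$ ways to place its two copies. By the BK inequality and \eqref{eq:path}, their $2m$ edges and the $2L$ paths occur disjointly with probability at most $(\mu/n)^{2m}q^{2L}$. As $m\le KL$, the configuration appears with probability at most
\[
\sum_{L\ge(\log n)^2}(eK)^L\,n^2\mu^{2KL}q^{2L}
=n^2\sum_{L\ge(\log n)^2}\Phi(\mu,\beta)^L=o(1).\qedhere
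\]
\end{proof}

\subsection{Overlapping copies of a tree}

\begin{lemma}\label{lem:separate}
Let $f,g$ be copies of the same fork in a graph, rooted at distinct vertices $i,u$. Assume that the union $F$ of the two image trees has no cycle. Then some tree in $\bigcup_{h\le d}\cA_h$ with at least $\gamma^{d-1}/d$ leaves has two vertex-disjoint copies in $F$.
\end{lemma}

\begin{proof}
If the two images are disjoint, take the fork itself. Otherwise $F$ is a tree, which we root at $i$. Since $u$ has only one parent in $F$, the map $g$ sends one of the two children of the fork's root to a child of $u$. Let $t\in\cA_{d-1}$ be the branch of the fork rooted at that child. By injectivity, both $f$ and $g$ send children in $t$ to children in $F$. As $u$ is deeper than $i$, it follows that $g(x)$ is strictly deeper than $f(x)$ for every $x\in t$.

For $0\le r<d$, let $a_r$ be the largest number of leaves of $t_x$ over the vertices $x$ at depth $r$ in $t$, and set $a_d=0$. Since $a_0>\gamma^{d-1}$, some $r$ satisfies $a_r-a_{r+1}\ge\gamma^{d-1}/d$. Fix $x$ at depth $r$ such that $t_x$ has $a_r$ leaves.

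We have $f(t_x)\subseteq F_{f(x)}$ and $g(t_x)\subseteq F_{g(x)}$. Because $g(x)$ is deeper than $f(x)$, the subtree $F_{g(x)}$ is either disjoint from $F_{f(x)}$ or contained in $F_w$ for a single child $w$ of $f(x)$. In the second case, if $w=f(y)$ for a child $y$ of $x$, delete $t_y$ from $t_x$. Otherwise delete nothing. The remaining tree has disjoint images under $f$ and $g$. It keeps at least $a_r-a_{r+1}$ of the leaves of $t_x$, and it belongs to $\cA_{d-1-r}$.
\end{proof}

\section{Sparse graph alignment}\label{sec:align}

The algorithm does not use vertex labels, so we take $\sigma$ to be the identity. Put
\[
\mu:=\lambda(2-s),\qquad H:=G_1\cup G_2\sim ER(n,\mu/n),\qquad G_\cap:=G_1\cap G_2\sim ER(n,\lambda s/n).
\]

\subsection{The algorithm and its guarantees}

Suppose that $\cB_{G_1}(i,d)$ and $\cB_{G_2}(u,d)$ are trees, and root them at $i$ and $u$. For children $j$ of $i$ and $v$ of $u$, write $\cW_{d-1}(j\leftarrow i,v\leftarrow u)$ for the matching weight of the subtrees rooted at $j$ and $v$.

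\begin{quote}
\textbf{NTMA} \citep{GM}. Let $\cS_0$ be the set of pairs $(i,u)$ such that $\cB_{G_1}(i,d)$ and $\cB_{G_2}(u,d)$ are trees and, for some children $j\ne j'$ of $i$ and $v\ne v'$ of $u$,
\[
\cW_{d-1}(j\leftarrow i,v\leftarrow u)>\gamma^{d-1}
\quad\text{and}\quad
\cW_{d-1}(j'\leftarrow i,v'\leftarrow u)>\gamma^{d-1}.
\]
The matching $\cS$ is obtained from $\cS_0$ by discarding every pair that has the same first or the same second coordinate as another pair.
\end{quote}

The weights are computed in polynomial time by dynamic programming, with one assignment problem per pair of subtrees. We only use the following restatement of the test:
\begin{equation}\label{eq:test}
(i,u)\in\cS_0\iff
\begin{array}{l}
\text{$\cB_{G_1}(i,d)$ and $\cB_{G_2}(u,d)$ are trees, and some fork has}\\
\text{a copy in $G_1$ rooted at $i$ and a copy in $G_2$ rooted at $u$.}
\end{array}
\end{equation}
In the rest of the paper we work under the assumption
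\begin{equation}\label{eq:hyp}
1<\gamma<\lambda s,\qquad \Phi(\mu,\gamma)<1,\qquad c\log\mu<1/4.
\end{equation}

\begin{theorem}\label{thm:good}
Under \eqref{eq:hyp}, with high probability $\cS_0$ contains $\Omega(n)$ pairs $(i,i)$.
\end{theorem}

\begin{theorem}\label{thm:bad}
Under \eqref{eq:hyp}, with high probability $\cS_0$ contains $o(n)$ pairs $(i,u)$ with $i\neq u$.
\end{theorem}

\begin{proof}[Proof of Theorem I]
Let $\lambda=1+\eps$ with $0<\eps\le0.01$, and take $c=1$. Using $1+\eps\le e^\eps$,
\[
\Phi(\lambda,\lambda)=4e\,\eps(1+\eps)\,(1+\eps)^{2(1+\eps)/\eps}\le4\eps(1+\eps)e^{3+2\eps}<0.83.
\]
By continuity, we can fix $\gamma\in(1,\lambda)$ with $\Phi(\lambda,\gamma)<1$. Since $\lambda s$ and $\mu$ both tend to $\lambda$ as $s\to1$, there is $s^*(\lambda)<1$ such that \eqref{eq:hyp} holds for all $s\in(s^*(\lambda),1]$. Theorems~\ref{thm:good} and~\ref{thm:bad} then give \eqref{eq:main} for $\cS_0$. A wrong pair $(i,u)$ causes at most two correct pairs to be discarded, namely $(i,i)$ and $(u,u)$. So \eqref{eq:main} also holds for $\cS$.
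\end{proof}

\subsection{Proof strategy}

Call $(i,u)\in[n]^2$ \textbf{cyclic} if some connected subgraph of $H$ with at most $4d$ edges contains $i$, $u$ and a cycle. The case $i=u$ is allowed. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[Short cycles]\label{lem:cycles}
With high probability there are $o(n)$ cyclic pairs. Moreover:
\begin{itemize}
\item[(a)] if $(i,i)$ is not cyclic, then $\cB_H(i,d)$ is a tree;
\item[(b)] if $(i,u)$ is not cyclic, then any two subtrees of $H$ of depth at most $d$, rooted at $i$ and $u$ respectively, have a union without cycles.
\end{itemize}
\end{lemma}

\begin{lemma}[Existence of forks]\label{lem:forks}
Let $E_i$ be the event that $G_\cap$ contains a copy of a fork rooted at $i$. There is a constant $\alpha>0$ such that $\dP(E_i)\ge\alpha$.
\end{lemma}

\subsubsection*{Proofs of Theorems \ref{thm:good} and \ref{thm:bad}}

\begin{proof}[Proof of Theorem \ref{thm:good}]
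Let $X=\sum_i\mathbf 1_{E_i}$, so that $\dE X\ge\alpha n$. Take $i\neq j$. If the increasing events $E_i$ and $E_j$ both hold, then either they occur disjointly or $H$ has a path of length at most $2d$ from $i$ to $j$. The BK inequality gives
\[
\dP(E_i\cap E_j)-\dP(E_i)\dP(E_j)\le\sum_{\ell=1}^{2d}n^{\ell-1}(\mu/n)^\ell\le\frac{2d\mu^{2d}}{n}=o(1).
\]
Hence $\mathrm{Var}(X)=o(n^2)$, and $X\ge\alpha n/2$ with high probability. If $E_i$ holds and $(i,i)$ is not cyclic, then $(i,i)\in\cS_0$ by Lemma~\ref{lem:cycles}(a) and \eqref{eq:test}. With high probability, only $o(n)$ pairs are cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
Suppose that $(i,u)\in\cS_0$, with $i\ne u$, is not cyclic. By \eqref{eq:test}, some fork has copies in $H$ rooted at $i$ and at $u$. By Lemma~\ref{lem:cycles}(b), their union has no cycle. Lemma~\ref{lem:separate} then produces two disjoint copies of the kind that Theorem~\ref{thm:twins} excludes. So with high probability every wrong pair in $\cS_0$ is cyclic, and there are $o(n)$ cyclic pairs.
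\end{proof}

\section{Conclusion}

NTMA succeeds under the explicit condition \eqref{eq:hyp}. The correlation between the two graphs enters the proof only through the average degrees of their union and of their intersection. Our union bound relies on survival being rare, so it is confined to $\lambda$ near $1$. It does not settle the conjecture of \citet{GM} that common subtrees of independent Galton--Watson trees grow at a rate below $\lambda$ for every $\lambda>1$.

\appendix
\section{Detailed proofs for Section \ref{sec:align}}\label{app}

\subsection{Proof of Lemma \ref{lem:cycles}}

A cyclic pair $(i,u)$ is witnessed by a cycle, a path from $i$ to that cycle, and a path from $u$ to the union of the two. Each path stops at its first contact and may be trivial. This graph has as many vertices as edges, say $m\le4d$. Its shape, with $i$ and $u$ marked, is determined by three lengths and the point where the last path is attached. So there are at most $(4d+1)^4$ shapes. Each has at most $n^m(\mu/n)^m\le\mu^{4d}$ copies in expectation. The expected number of cyclic pairs is thus at most $(4d+1)^4n^{4c\log\mu}=o(n)$, and Markov's inequality gives the first claim.

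For (a), suppose that $\cB_H(i,d)$ has an edge outside a breadth-first spanning tree rooted at $i$. This edge and the tree paths from $i$ to its two ends form a connected graph with a cycle and at most $2d+1$ edges. So $(i,i)$ is cyclic.

For (b), let $A$ and $B$ be the two trees and suppose that $A\cup B$ contains a cycle. The cycle has edges both in and outside $A$. A maximal run of consecutive edges outside $A$ is a path in $B$ whose ends $a\ne b$ lie in $A$, and it differs from the path joining $a$ to $b$ in $A$. Take the paths in $A$ from $i$ to $a$ and to $b$, and the paths in $B$ from $u$ to $a$ and to $b$. Their union is connected and has at most $4d$ edges. It contains two different paths from $a$ to $b$, hence a cycle. So $(i,u)$ is cyclic. \qed

\subsection{Proof of Lemma \ref{lem:forks}}

Fix $\nu\in(\gamma,\lambda s)$ and let $N=\lceil\nu n/(\lambda s)\rceil$, so that $n-N=\Omega(n)$. Let $\cT$ be a Galton--Watson tree with offspring law $\mathrm{Bin}(N,\lambda s/n)$, whose mean $m$ lies in $[\nu,\lambda s]$.

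Explore $G_\cap$ breadth-first from $i$ down to depth $d$. At each vertex, test only the edges to the $N$ smallest undiscovered vertices, and stop if fewer than $N$ remain. No pair is tested twice. The exploration can therefore be coupled to reproduce $\cT$ down to depth $d$, unless that part of $\cT$ has more than $n-N$ vertices. By Markov's inequality, this exception has probability at most $(d+1)\mu^d/(n-N)=o(1)$.

Let $Z$ be the size of generation $d-1$ of $\cT$. Then $\dE Z=m^{d-1}>2\gamma^{d-1}$. The offspring variance is at most $m$, so the usual variance formula gives $\mathrm{Var}(Z)\le(\dE Z)^2/(m-1)$. By the Paley--Zygmund inequality,
\[
\dP(Z>\gamma^{d-1})\ge\dP\bigl(Z\ge\tfrac12\dE Z\bigr)\ge\frac{(\dE Z)^2}{4\,\dE Z^2}\ge\frac{\nu-1}{4\nu}.
\]
Suppose that the root of $\cT$ has at least two children, and that each of the first two has more than $\gamma^{d-1}$ descendants at depth $d$ of $\cT$. These descendants and their ancestors form a fork. By the branching property,
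\[
\liminf_{n\to\infty}\dP(E_i)\ge\dP(\mathrm{Poi}(\nu)\ge2)\Bigl(\frac{\nu-1}{4\nu}\Bigr)^2>0.
\]
\qed

\end{document}
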